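\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\begin{document}

\title{Cubic graphs of given connectivity with most automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $G$ is a connected simple cubic graph with $n$ vertices. The {\em genus} $g(X)$ of a connected graph $X$ is $|E(X)|-|V(X)|+1$, so $G$ has genus $g=n/2+1$. For $\kappa=1,2,3$, let $M_\kappa(g)$ be the largest value of $|\Aut G|$ over all $\kappa$-connected $G$ of genus $g$. Vertex- and edge-connectivity agree for these graphs.

Wormald \cite{W} proved that $|\Aut G|$ divides $3(g-1)2^{g-1}$. Van Opstall and Veliche \cite{OV} found the sharp bound $M_1(g)$, which is roughly $2^g$; their extremal graphs have many bridges. This led McKay \cite[\S8.1]{McK} to conjecture in 2014 that $|\Aut G|<n2^{n/4}$ if $G$ is 3-connected and $n\geq16$. He noted that half of this bound is attained when $4\mid n$, and that the vertex-transitive case follows from work of Poto\v{c}nik, Spiga and Verret \cite{PSV} together with a computation. We know of no earlier proof of the general case.

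We give a sharp bound for each connectivity. As in \cite{OV}, let $l(g)$ be the least number of terms of the form $2^m$ or $3\cdot2^m$ with sum $g$, and put $o(g)=g-l(g)$.

\begin{thm}[Main Theorem]\label{main}
\
\begin{itemize}
\item[(i)] If $g\geq3$ is odd, then $M_3(g)=(g-1)2^{(g-1)/2}$, except that $M_3(3)=24$, $M_3(5)=48$ and $M_3(11)=384$.
\item[(ii)] If $g\geq4$ is even, then $M_3(g)=c(g)2^{g/2}$, where $c(g)$ is given by the first line that applies:
\[
c(g)=\begin{cases}
21 & g\equiv 8,36 \pmod{84},\\
18 & g\equiv 4,16 \pmod{36},\\
15 & g\equiv 6,26 \pmod{60},\\
21/2 & g\equiv 1 \pmod 7,\\
9 & g\equiv 1 \pmod 3,\\
6 & g\equiv 2 \pmod 4,\\
3 & \text{otherwise.}
\end{cases}
\]
\item[(iii)] If $g\geq9$, then $2^{3g/4-O(\log g)}\leq M_2(g)\leq3\cdot2^{(3g-1)/4}$. The upper bound is attained for $g=3\cdot2^m-1$ and $g=6\cdot2^m-5$ $(m\geq2)$.
\item[(iv)] If $g\geq9$, then $M_1(g)$ is the largest of
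\[
2^{o(g)},\qquad \varepsilon\cdot8^{o(\lfloor g/3\rfloor)},\qquad 10\cdot32^{o((g-1)/5)}.
\]
Here $\varepsilon=12$ if $g\equiv2\pmod3$ and $\varepsilon=6$ otherwise, and the last number is included only when $5\mid g-1$.
\end{itemize}
\end{thm}

Since $c(g)<\sqrt2\,(g-1)$ for even $g\geq10$, parts (i) and (ii) settle McKay's conjecture.

\begin{cor}\label{mckay}
A 3-connected cubic graph with $n\geq16$ vertices has fewer than $n2^{n/4}$ automorphisms.
\end{cor}

For $n\equiv2\pmod4$ the factor $n$ can even be replaced by the constant $21\sqrt2$, with equality infinitely often. We do not determine $M_2(g)$ in every genus.

Part (iv) is the theorem of van Opstall and Veliche, with a new proof and a small correction. The list of exceptional genera in Theorem 1.1 of the arXiv version of \cite{OV} is incomplete: for example $M_1(31)=\frac54\cdot2^{o(31)}$, where that statement gives $2^{o(31)}$. The graph showing this is already among their candidates.

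The main tool is Theorem A in Section \ref{reductions}. It says that a 2-group fixing an edge of a 3-connected graph needs two units of genus for each factor of two in its order, and it has an error term that can be read from the quotient graph. In a graph with many automorphisms this term must be tiny, which leaves only a few structures. Graphs of lower connectivity are then cut into 3-connected parts.

We use the theorems of Tutte and Goldschmidt, the lists of small cubic and edge-transitive cubic graphs, and a theorem of Zenkov that rests on the classification of finite simple groups.

\section{Technicalities}

Logarithms are to base two. A {\em dart} is a half-edge, and automorphisms of multigraphs act on darts. A group {\em preserves} an edge if it maps the edge to itself, and {\em fixes} it if it fixes both darts. We write $\Theta$ for two vertices joined by three edges. Every other 3-edge-connected cubic multigraph is simple. We set $l(0)=o(0)=0$, and $\beta(k)$ denotes the number of ones in the binary expansion of $k$.

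\begin{lem}\label{arith}
\
\begin{itemize}
\item[(a)] $o(a+b)\geq o(a)+o(b)$.
\item[(b)] $o(kh)\geq k\,o(h)+k-\beta(k)$ for $h,k\geq1$. In particular $o(2h)\geq2o(h)+1$.
\item[(c)] $2^{k-\beta(k)}\geq k$ for $k\neq3$, and $2^{k-\beta(k)}\geq2k$ for $k=4$ and $k\geq6$.
\item[(d)] For $\gamma\geq3$ we have $o(\gamma-1)\geq\lfloor\gamma/2\rfloor$ and $o(\gamma)\geq\lfloor\gamma/2\rfloor+1$. The second inequality is strict for $\gamma\geq6$.
\end{itemize}
\end{lem}

\begin{proof}
The function $l$ is subadditive and $l(kh)\leq\beta(k)l(h)$, which gives (a) and (b). For (c), check $k\leq6$ and then use $2^{\beta(k)}\leq k+1$. For (d), check $\gamma\leq7$ and then use $o(a+2)\geq o(a)+1$.
\end{proof}

The next observation is classical.

\begin{lem}\label{two}
Let $A$ act faithfully on a connected multigraph with all valences at most three, and let $k$ be the odd part of $|A|$. Then edge stabilizers are 2-groups, so $k$ divides the size of every invariant set of edges or darts. If the graph is a tree, then $k\leq3$, and an automorphism of order three fixes exactly one vertex, which is trivalent.
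\end{lem}

\begin{proof}
An automorphism of odd order that preserves an edge fixes that edge and all adjacent edges. By connectivity it is trivial. On a tree, every group preserves an edge or fixes a vertex, and an automorphism with two fixed vertices fixes an edge. The remaining claims follow.
\end{proof}

Zenkov's theorem \cite{Z} states that for a Sylow $p$-subgroup $S$ of a finite group $A$ there are $x,y\in A$ with $S\cap S^x\cap S^y=O_p(A)$, the largest normal $p$-subgroup. We need only a weak consequence.

\begin{lem}\label{sylow}
Let $B$ be a transitive permutation group of odd degree $k\geq3$ whose point stabilizers are 2-groups. Then $|B|\leq3\cdot2^{(k+1)/2}$ if $k\neq9$, and $|B|\leq9\cdot2^{(k+1)/2}$ if $k=9$.
\end{lem}

\begin{proof}
The point stabilizers are the Sylow 2-subgroups, and $O_2(B)=1$. Hence some three points, not necessarily distinct, have trivial joint stabilizer. Let $S$ be the stabilizer of the first and $S'$ that of the first two, and let $2^t<k<2^{t+1}$.

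Both $[S:S']$ and $|S'|$ are orbit sizes of 2-groups, so they are at most $2^t$. If $[S:S']=2^t$, then $S'$ fixes a point of an $S$-orbit of size $2^t$, and fewer than $2^t$ points lie outside that orbit; so $|S'|<2^t$. Thus $|B|\leq k2^{2t-1}<k^3/2$. This suffices for $k=9$, $k=15$ and $k\geq21$.

The remaining values of $k$ are prime. Then $B$ is solvable by Burnside's $p^aq^b$ theorem, and so $|B|\leq k(k-1)$ by Galois's theorem on solvable groups of prime degree. This also suffices.
\end{proof}

\begin{defn}
A {\em $p$-pole} is a connected simple graph with $p$ dangling edges attached so that every vertex has valence three. For a pole $X$, let $\Gamma(X)$ be the group of automorphisms fixing each dangling edge. A bare edge counts as the {\em trivial} 2-pole, of genus zero.
\end{defn}

A $p$-pole of genus $h$ has $2h+p-2$ vertices. Thus 1-poles and nontrivial 2-poles have positive genus. The following is the standard decomposition along cuts of at most two edges.

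\begin{lem}\label{core}
The graph $G$ has one of the following forms, with the poles permuted by $\Aut G$:
\begin{itemize}
\item[(a)] two 1-poles joined to each other, or three 1-poles joined to a vertex and permuted transitively;
\item[(b)] a {\em necklace}, consisting of $r\geq2$ nontrivial 2-poles joined in a cycle;
\item[(c)] a 3-edge-connected cubic multigraph $H$ with a 2-pole $X_f$, possibly trivial, substituted for each edge $f$.
\end{itemize}
Cutting a nontrivial 2-pole at the bridges that separate its dangling edges gives a chain of 2-poles, called its {\em links}. A link is either a vertex carrying both dangling edges and a 1-pole, or is obtained as in (c), with one edge $e$ of $H$ cut to form the dangling edges.
\end{lem}

\begin{proof}
Call two vertices equivalent if no cut of at most two edges separates them. Let $W$ be a class with at least two vertices. No vertex of $W$ lies on a bridge. A component of $G-W$ attached by three or more edges would contain a vertex with three edge-disjoint paths to $W$, and that vertex would belong to $W$. So each component of $G-W$ is a 2-pole. Replacing these by edges gives a 3-edge-connected multigraph $H$ on $W$.

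Now identify each class to a point and delete loops. No two vertices of the result are joined by three edge-disjoint paths, so its blocks are edges and cycles. The group $\Aut G$ fixes a node of the bipartite tree of its vertices and blocks. A fixed block gives (a) or (b), and a fixed class with at least two vertices gives (c). A vertex that is a class by itself lies on one or three bridges, which gives (a).

If the dangling edges of a link are at distinct vertices, join them to form an edge $e$. The ends of $e$ are then equivalent, and the first paragraph applies to their class.
\end{proof}

\section{Edge-transitive graphs}

A connected edge-transitive cubic multigraph is either $\Theta$ or simple. For the simple ones we quote the bounds of Tutte \cite{T1,T2} and Goldschmidt \cite{Go}, and the censuses \cite{CD,CMMP}.

\begin{thm}
A connected simple edge-transitive cubic graph $H$ of genus $\gamma$ has at most $384(\gamma-1)$ automorphisms. There are seventeen such graphs with $\gamma\leq22$, with the following groups.
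\[
\begin{array}{c|ccccccccc}
\gamma\text{ odd}&3&5&9&11&11&13&15&17&21\\
|\Aut H|&24&48&96&120&240&144&336&192&480\\ \hline
\gamma\text{ even}&4&6&8&10&14&16&20&22\\
|\Aut H|&72&120&336&216&78&1440&114&126
\end{array}
\]
\end{thm}

\begin{cor}\label{et}
If $\gamma$ is odd, then $|\Aut H|\leq(\gamma-1)2^{(\gamma-1)/2}$ unless $H$ is $K_4$ or the cube. If $\gamma$ is even, then $|\Aut H|/2^{\gamma/2}\leq3$ unless $H$ is $K_{3,3}$, the Petersen graph, the Heawood graph, the Pappus graph or Tutte's 8-cage. These five have $9,15,21,27,45$ edges, and their ratios are $18,15,21,\frac{27}4,\frac{45}8$.
\end{cor}

\section{The candidate graphs}

Here we prove all the lower bounds in the Main Theorem.

\subsection{Connectivity three}

Two standard operations preserve 3-edge-connectivity of cubic multigraphs. The first subdivides two distinct edges and joins the new vertices. The second replaces a vertex by a 3-pole obtained by deleting a vertex from another 3-edge-connected cubic multigraph.

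To {\em insert a square} into edges $ab$ and $a'b'$, replace them by paths $auvb$ and $a'u'v'b'$, and add the edges $uv'$ and $u'v$. This is the first operation performed twice. The {\em square} is the $K_{2,2}$ with sides $\{u,u'\}$ and $\{v,v'\}$.

The cube is a ring of two squares. Inserting more gives a 3-connected ring of $r$ squares, of genus $2r+1$. This is a well-known vertex-transitive graph, a split Praeger--Xu graph (see \cite{PSV}). The two edges between any two consecutive squares can be exchanged independently. With the dihedral symmetries, this gives $2r\cdot2^r$ automorphisms for $r\geq3$.

\begin{defn}
We define a 3-pole $T_h$ of genus $h$ for every $h\geq0$ with $h\equiv0,2\pmod6$. Let $T_0$ be a vertex. For $h\in\{0,2\}$ and $j\geq0$, take two copies of $T_h$ and new vertices $w_1,w_2,w_3$, each with a dangling edge. Attach the $i$th dangling edge of both copies to $w_i$. For each $i$, insert $j$ squares, one after another, into the two non-dangling edges at $w_i$. The result is $T_{2h+2+6j}$. In particular $T_2=K_{2,3}$.
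\end{defn}

Every permutation of the dangling edges of $T_h$ is induced by an automorphism. Also $|\Gamma(T_h)|\geq2^{h/2}$ by induction. Indeed, the two copies can be exchanged, and each square contributes one more involution. That involution exchanges the two vertices of the square nearer to $w_i$, along with their neighbors in the next square if there is one.

Let $H$ be a 3-edge-connected cubic multigraph of genus $\gamma$, and let $B\leq\Aut H$. Replace each vertex by some $T_h$, with $h$ constant on the orbits of $B$. The result is 3-edge-connected. If its genus is $g$, it has at least $|B|2^{(g-\gamma)/2}$ automorphisms.

Taking $H=K_4$ and $h=2$ gives $384$ automorphisms in genus $11$. With $K_4$, the cube and the rings of squares, this gives the lower bounds in (i).

For (ii) we use either one value $h$ throughout, or values $h,h'$ on the two sides of a bipartition.
\[
\begin{array}{llll}
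H&|B|&g&|B|/2^{\gamma/2}\\ \hline
\text{Heawood}&336&8+14h&21\\
K_{3,3}&72&4+6h&18\\
\text{Petersen}&120&6+10h&15\\
\text{Heawood}&168&8+7(h+h')&21/2\\
K_{3,3}&36&4+3(h+h')&9\\
\Theta&12&2+2h&6\\
\Theta&6&2+h+h'&3
\end{array}
\]
The sum $h+h'$ takes every even value $\geq0$. The sixth row covers every $g\equiv2\pmod4$ with $g\not\equiv1\pmod3$. Hence $M_3(g)\geq c(g)2^{g/2}$ for all even $g\geq4$.

\subsection{Connectivity two}

Let $E_2$ be the 2-pole obtained by cutting an edge of $K_{3,3}$. Let $E_{m+1}$ consist of two copies of $E_m$ in parallel between two new vertices. Then $E_m$ has genus $h=2^m-1$, satisfies $\log|\Gamma(E_m)|\geq(3h-1)/4$, and has an automorphism exchanging its dangling edges. Substituting $E_m$ for each edge of $\Theta$, or forming a necklace of six copies, gives $3\cdot2^{(3g-1)/4}$ automorphisms in the genera listed in (iii).

The {\em diamond}, obtained by cutting an edge of $K_4$, has genus two and $|\Gamma|=2$. By the greedy algorithm, $g-1$ is a sum of $O(\log g)$ terms equal to $2$ or to some $2^m-1\geq3$. Joining the corresponding 2-poles cyclically gives the lower bound in (iii).

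\subsection{Connectivity one}

These graphs come from \cite{OV}. We first build a 1-pole $U_h$ of each genus $h\geq3$ with $|\Gamma(U_h)|\geq2^{o(h)}$. For $h=3,4$, subdivide an edge of $K_4$ or $K_{3,3}$ and attach a dangling edge there.

Joining two 1-poles to a new root vertex adds their genera and multiplies their group orders, with an extra factor of two if they are isomorphic. This handles every $h$ whose shortest representation has all terms at least $3$. Any shortest representation has at most one smaller term. For a term $1$, expand the root into a triangle. For a term $2$, insert a diamond into the dangling edge.

Attaching three copies of $U_{\lfloor g/3\rfloor}$ to a vertex, a triangle or a $K_{2,3}$ gives the second number in (iv). Attaching five copies of $U_{(g-1)/5}$ to a pentagon gives the third, except for $g=11$, where the second is larger.

For the first number, take a shortest representation of $g$. If it has at least two terms $\geq3$, let $h$ be one of them and join $U_h$ to $U_{g-h}$. Otherwise $g=4h+s$ with $l(h)=1$ and $s\leq2$. For $s=0,2$, join two copies of $U_{2h}$, directly or through a diamond. For $s=1$, attach four copies of $U_h$ to a 4-cycle. This fails only for $g=9$, where again the second number is larger.

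\section{Some reductions}\label{reductions}

\begin{defn}
A {\em piece} for a 2-group $P$ is a connected simple graph $Y$ with valences two and three, together with an action of $P$, such that $P$ fixes no edge, the fixed vertices are exactly the bivalent ones, and there is at least one of these.

A trivalent vertex $x$ of $Y$ is {\em rigid} if its stabilizer $P_x$ fixes the three edges at $x$. We write $s(Y)$ for the number of bivalent vertices, $q(Y)$ for the number of orbits of rigid vertices, and $2^{a(Y)}$ for the order of the group induced on $Y$.
\end{defn}

Pieces arise as follows. Let $P$ act on a connected simple graph with valences two and three, fixing at least one vertex and all bivalent vertices. The {\em support} of $P$ is the subgraph formed by the edges that are not fixed. A fixed vertex lies on zero or two of these edges, and every other vertex lies on three. So each component of the support contains a fixed vertex, is invariant, and is a piece. If $P$ acts faithfully, then $\log|P|\leq\sum a(Y)$, summed over these components.

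Let $Y/P$ be the quotient of the barycentric subdivision of $Y$. Its vertices are the orbits of vertices and of edges, and its edges are the orbits of darts. Its trivalent vertices are the orbits of rigid vertices. Its leaves are the bivalent vertices of $Y$ and the orbits of edges reversed by some element of $P$. All its other vertices are bivalent. If it has $\ell$ leaves, then
\begin{equation}\label{euler}
q(Y)=2g(Y/P)+\ell-2\geq2g(Y/P)+s(Y)-2.
\end{equation}

Call $Y$ {\em taut} if every connected proper subgraph with all valences at least two has at least three bivalent vertices.

\begin{thma}
If $Y$ is a taut piece, then $2a(Y)\leq g(Y)+1-q(Y)$.
\end{thma}

\begin{proof}
We use induction on the number of edges, and may assume that $P$ acts faithfully. If $Y$ has $t$ trivalent vertices, then $g(Y)=t/2+1$. So the claim is $2\log|P|\leq t/2+2-q(Y)$.

Choose a bivalent vertex, and let $R$ be the subgroup of index two fixing its neighbors. Let $Y_1,Y_2,\dots$ be the components of the support of $R$; there may be none. They are permuted by $P$. They are proper subgraphs of $Y$, so they are taut pieces for $R$ with $s(Y_i)\geq3$. Let $Y_i$ have $t_i$ trivalent vertices and $q_i$ orbits of rigid vertices, with respect to $R$. Then $q_i\geq1$ by (\ref{euler}), and by induction
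\[
2\log|P|\leq2+\sum_i(t_i/2+2-q_i).
\]

Let $d_i$ count the vertices that are bivalent in $Y_i$ and trivalent in $Y$. Let $z$ count the trivalent vertices of $Y$ that lie in no $Y_i$. Vertices of both kinds have stabilizer exactly $R$, so they lie in $P$-orbits of size two. Those of the first kind are not rigid for $P$, and those of the second kind are. Therefore
\[
t=z+\sum_i(t_i+d_i),\qquad q(Y)=z/2+q',
\]
where $q'$ counts the $P$-orbits of $P$-rigid vertices that are trivalent in some $Y_i$. It suffices to prove
\begin{equation}\label{goal}
q'\leq\sum_i(q_i+d_i/2-2).
\end{equation}
We check this separately on each $P$-orbit of components, using the fact that a $P$-rigid vertex is $R$-rigid.

Suppose that $P$ exchanges $Y_i$ with another component. Then $Y_i$ contains no vertex fixed by $P$, so $d_i=s(Y_i)\geq3$. The pair contributes at most $q_i$ to the left side of (\ref{goal}), and $2q_i+d_i-4\geq q_i$ to the right side.

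Suppose that $Y_i$ is $P$-invariant. Then $d_i$ is even, and it is positive because $Y$ is connected and $Y_i\neq Y$. The contribution to $q'$ is at most $q_i$. So we are done unless $d_i=2$ and the contribution is exactly $q_i$.

In that case every $R$-orbit of $R$-rigid vertices of $Y_i$ is a $P$-orbit of $P$-rigid vertices. Hence $P/R$, acting on $Y_i/R$, fixes every trivalent vertex together with its three edges. The graph $Y_i/R$ is connected and has a trivalent vertex, and its other vertices have valence at most two. So the action is trivial. But the two vertices counted by $d_i$ are distinct leaves of $Y_i/R$, and $P/R$ exchanges them. This contradiction proves (\ref{goal}).
\end{proof}

\begin{lem}\label{taut}
Let $G$ be 3-connected, and let $Z$ be a connected proper subgraph with all valences at least two. Then $Z$ has at least three bivalent vertices, unless $Z=G-e$ for an edge $e$. Consequently every such $Z$ is taut, and so is any graph obtained by subdividing at least three edges of $G$.
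\end{lem}

\begin{proof}
If $Z$ is not spanning, at least three edges leave it, and they do so at distinct bivalent vertices. If $Z$ is spanning, each omitted edge gives two bivalent vertices. For the last claim, a subdivided $G-e$ retains at least two of the subdivision vertices.
\end{proof}

\begin{prop}\label{edge}
Let $G$ be 3-connected, and let $P\leq\Aut G$ fix an edge $e$. If $P$ fixes another edge, then $2\log|P|\leq g-2$. Otherwise $G-e$ is a piece for $P$, and $2\log|P|\leq g-q(G-e)$. In particular $|P|\leq2^{\lfloor g/2\rfloor}$.
\end{prop}

\begin{proof}
By Lemma \ref{two}, $P$ is a 2-group. The second case is Theorem A. In the first case every component $Y$ of the support has $s(Y)\geq3$, so $q(Y)\geq1$ and $2a(Y)\leq g(Y)$. Contracting these components leaves a multigraph with all valences at least three, which has genus at least two. Thus $\sum g(Y)\leq g-2$.
\end{proof}

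We can now bound the groups of poles.

\begin{lem}\label{poles}
Let $X$ be a 1-pole or a nontrivial 2-pole, of genus $h$.
\begin{itemize}
\item[(a)] $\log|\Gamma(X)|\leq o(h)$.
\item[(b)] If $X$ is a 2-pole contained in a bridgeless cubic graph, then $\log|\Gamma(X)|\leq(3h-1)/4$.
\item[(c)] If $X$ is a 2-pole with $h\geq4$ and $\log|\Gamma(X)|=h-1$, then its dangling edges are at the same vertex.
\end{itemize}
\end{lem}

\begin{proof}
We prove (a) and (b) by induction on the number of vertices.

Let $X$ be a 2-pole. Both bounds are superadditive, so we may assume that $X$ is a link. A vertex carrying a 1-pole is covered by induction in (a), and does not occur in (b). Otherwise let $H$, of genus $\gamma$, be as in Lemma \ref{core}, and let $B$ be the group that $\Gamma(X)$ induces on $H$. Then $B$ fixes $e$, and
\begin{equation}\label{link}
h=\gamma-1+\sum_f g(X_f),\qquad \log|\Gamma(X)|\leq\log|B|+\sum_f\log|\Gamma(X_f)|.
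\end{equation}

If $\gamma\geq3$, then $\log|B|\leq\lfloor\gamma/2\rfloor$ by Proposition \ref{edge}. This is at most $o(\gamma-1)$ and at most $(3(\gamma-1)-1)/4$, so both bounds follow.

If $H=\Theta$, then either $B$ is trivial, or $|B|=2$ and the two $X_f$ are isomorphic. In the latter case they are nontrivial, since $X$ is simple. Either way (b) follows, and Lemma \ref{arith} gives $\log|\Gamma(X)|\leq o(h-1)$, which implies (a).

By Lemma \ref{arith}(d) and $o(2)=1$, these estimates also show that a link with dangling edges at distinct vertices satisfies
\begin{equation}\label{plus}
1+\log|\Gamma(X)|\leq o(h+1).
\end{equation}

Now let $X$ be a 1-pole, and delete the vertex carrying the dangling edge. If two 1-poles remain, apply induction and Lemma \ref{arith}(a),(b). Otherwise there remains a 2-pole $X'$ of genus $h-1$ with dangling edges at distinct vertices. Induction suffices unless $\Gamma(X)$ exchanges these edges, and then we need $1+\log|\Gamma(X')|\leq o(h)$. If $X'$ is a link, this is (\ref{plus}). If not, its first and last links have the same positive genus, and Lemma \ref{arith}(b) supplies the extra $1$.

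For (c), put $u(X)=g(X)-\log|\Gamma(X)|$. This is additive over links, and it is positive on nontrivial 2-poles by (a). So $u(X)=1$ forces $X$ to be a link. If its dangling edges are at distinct vertices, then (\ref{link}) gives
\[
u(X)\geq(\gamma-1-\log|B|)+\sum_f u(X_f).
\]
For $H=\Theta$ the right side is at least two, by simplicity. For $\gamma\geq3$ its first term is at least $\lceil\gamma/2\rceil-1\geq1$. Hence $\gamma\leq4$ and all $X_f$ are trivial, so $h\leq3$.
\end{proof}

\section{Proof of the Main Theorem}

Only the upper bounds remain. Put $A=\Aut G$.

\subsection{$G$ is 3-connected and $g$ is odd}

Write $g=2r+1$, so that $n=4r$, and suppose that $|A|>(n/2)2^r$. If $G$ is edge-transitive, it is $K_4$ or the cube by Corollary \ref{et}. Assume that it is not. We show that $g=11$ and $|A|\leq384$.

Call a vertex {\em round} if its stabilizer is transitive on its three edges. Two adjacent round vertices would make $G$ edge-transitive. So every edge meets the set $V$ of vertices that are not round.

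For $v\in V$, the group $P=A_v$ fixes an edge $e=vv'$. Thus $|P|$ is a power of two not exceeding $2^r$, and the orbit of $v$ has more than $n/2$ elements. It follows that $V$ is a single orbit, and that $|P|=2^r$, because $|P|\geq|A|/n>2^{r-1}$. Proposition \ref{edge} now shows:
\begin{quote}
$P$ fixes no edge other than $e$, and has at most one orbit of rigid vertices on $G-e$.
\end{quote}

The darts at vertices of $V$ form two $A$-orbits, of sizes $|V|$ and $2|V|$. As the sizes differ, no edge contains a dart of each. Let $D$ be the subgraph formed by the edges containing a dart of the larger orbit. Each vertex of $V$ is bivalent in $D$, and the edges outside $D$ form the orbit of $e$. There are two cases.

\medskip\noindent
{\bf Case 1: all edges of $D$ have both ends in $V$.} Then $D$ is a union of cycles of a common length $m$. The group $P$ acts as a reflection on the cycle $C$ through $v$. The vertices of $C$ moved by this reflection are rigid, and they form $\lfloor(m-1)/2\rfloor\geq1$ orbits. Hence $m\leq4$, and there is no rigid vertex outside $C$. Also $D\neq C$, since otherwise $n<8$ and $G=K_4$.

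Suppose that $v'\in V$. Then $v'\notin C$, since otherwise every edge outside $D$ is a chord and $D$ is connected. So $P$ also reflects a second cycle, the one through $v'$. That cycle contains rigid vertices, a contradiction.

Suppose that $v'$ is round, with neighbors $v,w,w'$. If two of these lay on one cycle, all three would, and again $D$ would be connected. So they lie on three different cycles. Let $x$ be a neighbor of $w$ in $D$. The $P$-orbit of $w$ is $\{w,w'\}$, and $P_x$ preserves the cycle through $x$. Hence $P_x$ fixes $w$, and so fixes that cycle pointwise. Thus $x$ is rigid, a contradiction.

\medskip\noindent
{\bf Case 2: every edge of $D$ joins $V$ to a round vertex.} Then $D$ has $2|V|/3$ trivalent vertices. If $v'$ were round, there would be $|V|/3$ further vertices, giving $n=2|V|$, which is false. So $v'\in V$ and $n=5|V|/3$. In particular $20\mid n$.

If $D$ is connected, it is the subdivision of an edge-transitive cubic graph of odd genus $n/5+1$, on which $A$ acts faithfully. Corollary \ref{et} gives $|A|\leq\max\{48,(n/5)2^{n/10}\}$, which is too small.

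So $D$ is disconnected, and therefore $v$ and $v'$ lie in different components. Both components are $P$-invariant, so one of them, say $Z$, contains no rigid vertex. Let $u$ be the end of $e$ in $Z$. Its neighbors $x,y$ in $Z$ form a $P$-orbit. If $w\neq u$ is a neighbor of $x$, then $w$ is not rigid, so $P_w$ exchanges the two neighbors of $w$ in $D$. These must be $x$ and $y$. Hence $Z$, and so every component of $D$, is a $K_{2,3}$.

Contracting these components gives an edge-transitive cubic graph $H$ of odd genus $\gamma=n/10+1$, and $|A|\leq2^{n/5}|\Aut H|$. Therefore
\[
|\Aut H|>(n/2)2^{n/20}=5(\gamma-1)2^{(\gamma-1)/2}.
\]
By Corollary \ref{et}, and since the cube has $48<80$ automorphisms, $H=K_4$. So $g=11$ and $|A|\leq384$. This proves (i).

\subsection{$G$ is 3-connected and $g$ is even}

Let $k$ be the odd part of $|A|$, and put $\nu=|A|/2^{g/2}$. We must show that $\nu\leq c(g)$. The values defining $c(g)$ are listed in decreasing order, so it suffices to bound $\nu$ by the value on any line whose condition holds.

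The number $3(g-1)$ of edges is odd. By Lemma \ref{two},
\begin{equation}\label{div}
k\mid3(g-1),
\end{equation}
and some edge orbit $O$ has exactly $k$ elements. If $k=1$, then $A$ preserves an edge, and $\nu\leq2$ by Proposition \ref{edge}. Assume $k\geq3$.

Let $N$ be the kernel of the action of $A$ on the set $O$, and put $\bar A=A/N$. The stabilizers of the edges in $O$ are the Sylow 2-subgroups of $A$. Hence $N=O_2(A)$ and $O_2(\bar A)=1$. Put
\[
\delta=g-2\log|N|,\qquad\text{so that}\qquad\nu=|\bar A|\,2^{-\delta/2}.
\]
The integer $\delta$ is even. If $\delta\geq k+1$, Lemma \ref{sylow} gives $\nu\leq3$, or else $k=9$ and $\nu\leq9$. In the latter case $g\equiv1\pmod3$ by (\ref{div}). So we may assume
\begin{equation}\label{small}
\delta<k+1.
\end{equation}
The next two lemmas complete the proof of (ii).

\begin{lem}
If $N$ fixes no edge, then $\nu\leq c(g)$.
\end{lem}

\begin{proof}
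The 2-group $N$ fixes no vertex either, so the edges of $O$ are disjoint. Subdividing them gives a taut piece $Y$ for $N$, with $g(Y)=g$ and $s(Y)=k$. The group $\bar A$ acts faithfully on $Q=Y/N$, since it does so on the leaves coming from $O$. By Theorem A and (\ref{euler}),
\[
\delta\geq q(Y)-1\geq k+2g(Q)-3.
\]
Thus $g(Q)\leq1$ by (\ref{small}).

Suppose that $g(Q)=1$. The kernel of the action of $\bar A$ on the unique cycle of $Q$ is a normal 2-subgroup by Lemma \ref{two}, so it is trivial. The rotations form a cyclic normal subgroup of index at most two, which has odd order because $O_2(\bar A)=1$. Hence $|\bar A|\leq2k$, and $\nu\leq2k\cdot2^{-(k-1)/2}\leq3$.

Suppose that $Q$ is a tree. Then $k=3$ by Lemma \ref{two}, so $|\bar A|\leq6$ and $\delta\geq0$. Thus $\nu\leq3$ unless $\delta=0$, and $\nu\leq6$ in any case. It remains to show that $\delta=0$ implies $g\equiv2\pmod4$.

If $\delta=0$, then $q(Y)=1$. So $Q$ consists of three paths, which we call legs, from a center to the three leaves coming from $O$. No edge of $Y$ is reversed by $N$. The $N$-orbit of an edge of $G$ outside $O$ therefore disconnects $G$. Its size is a power of two, so it is at least four.

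At a trivalent vertex whose orbit has size $w$, the edge orbits have sizes $w,w,w$ if the vertex is rigid, and $w,2w$ if it is not. Let $w_0$ be the size of the central orbit, and follow a leg inwards from its leaf. The first orbit of vertices of $G$ has size $2$, and the next edge orbit has size $4$. At each later vertex orbit on the leg, the size of the edge orbits doubles or halves. It stays at least $4$ and ends at $w_0$. Such a vertex orbit has size $4$ if the change is between $4$ and $8$, and size divisible by $8$ otherwise.

So the number of vertex orbits of size $4$ on a leg, excluding the center, is even if $w_0=4$ and odd if $w_0\geq8$. Modulo $8$ we get $n\equiv3\cdot2+4$ or $n\equiv3\cdot6$. In both cases $n\equiv2\pmod8$, that is, $g\equiv2\pmod4$.
\end{proof}

\begin{lem}
If $N$ fixes an edge, then $\nu\leq c(g)$.
\end{lem}

\begin{proof}
The fixed edges form an $A$-invariant set, so there are $jk$ of them for some $j\geq1$. Contract each component of the support of $N$ to a vertex. This gives a connected multigraph $H$ with $jk$ edges, on which $A$ acts.

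Let $z$ be a vertex of $H$, of valence $d_z$. If $z$ comes from a piece $Y_z$, then $d_z=s(Y_z)\geq3$ by Lemma \ref{taut}, and we put $g_z=g(Y_z)$ and $a_z=a(Y_z)$. Otherwise $d_z=3$, and we put $g_z=a_z=0$. Define
\[
\lambda_z=g_z+3-d_z-2a_z.
\]
For a piece, Theorem A and (\ref{euler}) give $\lambda_z\geq2g(Y_z/N)$. Thus $\lambda_z\geq0$ always, and $Y_z/N$ is a tree when $\lambda_z=0$. From $g=g(H)+\sum g_z$ and $g(H)=1+\sum(d_z/2-1)$ we get
\[
\delta\geq1+\sum_z\bigl(\tfrac32d_z-4+\lambda_z\bigr).
\]

Divide the summand for $z$ equally among the darts at $z$. Call $z$ {\em perfect} if $d_z=3$ and $\lambda_z=0$; then $g_z$ is even. A dart at a perfect vertex receives $\frac16$, and every other dart receives at least $\frac12$. The darts at imperfect vertices form an invariant set, so there are $j'k$ of them for some $j'\geq0$. Hence
\begin{equation}\label{weights}
\delta\geq1+(j+j')k/3.
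\end{equation}
By (\ref{small}), $j+j'\leq2$.

\medskip\noindent
{\bf Case 1: $j=2$, $j'=0$.} Then $H$ is cubic of odd genus $2k/3+1$, and every $g_z$ is even. So $g$ is odd, a contradiction.

\medskip\noindent
{\bf Case 2: $j=j'=1$.} Then $A$ is transitive on the edges of $H$, and each edge has one perfect and one imperfect end. The imperfect vertices form a single orbit. Their valence $d$ divides $k$, so it is odd. By (\ref{small}), their darts receive less than $\frac56$ each, which means $\lambda_z<4-2d/3$. So $(d,\lambda_z)$ is $(3,1)$ or $(5,0)$.

In the first case $H$ is cubic of even genus $k/3+1$, and exactly $k/3$ of the $g_z$ are odd. So $g$ is odd, a contradiction. In the second case the stabilizer of $z$ permutes five leaves of the tree $Y_z/N$ transitively, contrary to Lemma \ref{two}.

\medskip\noindent
{\bf Case 3: $j=1$, $j'=0$.} Then $H$ is cubic, of even genus $\gamma=k/3+1$, and $A$ is transitive on its $k$ edges. The kernel of the action on $H$ is a normal 2-subgroup containing $N$, so it equals $N$. Thus $\bar A\leq\Aut H$, and (\ref{weights}) gives
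\[
\nu\leq|\bar A|/2^{\gamma/2}.
\]
If $H=\Theta$, then $k=3$ and $|\bar A|\leq6$, so $\nu\leq3$. We may therefore assume that $H$ is one of the five graphs of even genus named in Corollary \ref{et}.

If $H$ is the Pappus graph or the 8-cage, or if $H=K_{3,3}$ and $\bar A\neq\Aut H$, then $\nu\leq9$, and $g\equiv1\pmod3$ by (\ref{div}). If $H$ is the Heawood graph and $\bar A\neq\Aut H$, then $\nu\leq21/2$ and $g\equiv1\pmod7$.

In the remaining cases $H$ is $K_{3,3}$, the Petersen graph or the Heawood graph, and $\bar A$ is transitive on its darts. For the Petersen graph this follows from edge-transitivity, as the graph is not bipartite and has odd valence. So every vertex $z$ of $H$ represents the same number $t=2g_z+1$ of vertices of $G$, and $t\equiv1\pmod4$.

We claim that $3\nmid t$. If $t>1$, the stabilizer of $z$ permutes three leaves of the tree $Y_z/N$ transitively, so it induces an automorphism of order three. By Lemma \ref{two}, this automorphism fixes exactly one $N$-orbit of vertices of $Y_z$. It permutes the other orbits in triples of equal size. Hence $t$ is congruent modulo $3$ to a power of two, which proves the claim.

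Thus $t\equiv1$ or $5\pmod{12}$. Counting vertices gives $g-1=t(\gamma-1)$. For $\gamma=4,6,8$ respectively, this says
\[
g\equiv4,16\pmod{36},\qquad g\equiv6,26\pmod{60},\qquad g\equiv8,36\pmod{84},
\]
while $\nu\leq18$, $15$, $21$ respectively.
\end{proof}

This proves (ii), and with it Corollary \ref{mckay}.

\subsection{$G$ is 2-connected}

Let $g\geq9$. If $G$ is 3-connected, Corollary \ref{mckay} gives
\[
|A|<2(g-1)2^{(g-1)/2}\leq3\cdot2^{(3g-1)/4}.
\]
Otherwise $G$ has form (b) or (c) of Lemma \ref{core}, with at least one nontrivial 2-pole. Among positive integers, $k2^{-k/4}$ is largest at $k=6$. Hence
\begin{equation}\label{six}
2k\cdot2^{(3(g-1)-k)/4}\leq3\cdot2^{(3g-1)/4}\qquad(k\geq1).
\end{equation}
For a necklace of $k$ poles, Lemma \ref{poles}(b) bounds $|A|$ by the left side of (\ref{six}).

In form (c), let $\gamma=g(H)$ and let $B$ be the group induced on $H$. Choose $f$ with $X_f$ nontrivial, and let $k$ be the size of its orbit. Then
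\[
|A|\leq k\,|B_f|\,2^{(3(g-\gamma)-k)/4}.
\]
For $\gamma\geq3$, Proposition \ref{edge} gives $|B_f|\leq2\cdot2^{\lfloor\gamma/2\rfloor}\leq2\cdot2^{3(\gamma-1)/4}$, and (\ref{six}) applies again. For $H=\Theta$ we have $|B_f|\leq4$ and $k\leq3$, so $|A|\leq12\cdot2^{(3g-9)/4}=3\cdot2^{(3g-1)/4}$. This proves (iii).

\subsection{$G$ is connected}

Let $g\geq9$. We use Lemmas \ref{arith}(a) and \ref{poles}(a) freely, and begin with an observation.
\begin{quote}
$(*)$ Suppose that $G$ consists of two $A$-invariant 2-poles $X$ and $X'$ joined along their dangling edges, where $X'$ may be trivial and the dangling edges of $X$ are at distinct vertices. Then $|A|\leq2^{o(g)}$.
\end{quote}
Indeed, attaching the dangling edges of $X$ to a new root gives a 1-pole of genus $g(X)+1$. The group induced on $X$ embeds in the group of this 1-pole, and the kernel embeds in $\Gamma(X')$.

We now go through the forms in Lemma \ref{core}.

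\medskip\noindent
{\bf Form (a).} Two 1-poles give $|A|\leq2^{o(g)}$, using Lemma \ref{arith}(b) if they are exchanged. Three give $|A|\leq6\cdot8^{o(g/3)}$.

\medskip\noindent
{\bf Form (b).} Suppose that $A$ induces exactly $k$ rotations of the necklace. Then $g=kh+1$, where $h$ is the genus of a 2-pole $X$ forming one period, and
\[
|A|\leq2k\,|\Gamma(X)|^k\leq2k\cdot2^{k\,o(h)}.
\]
For $k=3$ and $k=5$ this is one of the numbers in (iv). For $k=4$ and $k\geq6$ it is at most $2^{o(g)}$, by Lemma \ref{arith}(b),(c).

Let $k=2$, and put $u=h-\log|\Gamma(X)|\geq l(h)$. Since $h\geq4$ and $G$ has no double edge, Lemma \ref{poles}(c) gives $u\geq2$. So $l(g)\leq u+1\leq2u-1$, and $|A|\leq2^{g+1-2u}\leq2^{o(g)}$.

Let $k=1$. If $A$ induces no reflection, then $|A|\leq2^{o(g)}$ at once. If a reflection exchanges two of the poles, Lemma \ref{arith}(b) absorbs the factor of two. Otherwise the necklace has just two poles, both invariant, and $(*)$ applies because $G$ is simple.

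\medskip\noindent
{\bf Form (c).} Let $B$ be the group induced on $H$, and let $\gamma=g(H)$. Suppose first that $H=\Theta$. If $B$ preserves an edge, then $(*)$ applies. Otherwise $g=3h+2$ and $|A|\leq12\cdot8^{o(h)}$.

Suppose next that $\gamma\geq3$ and some $X_f$ is nontrivial, with $f$ in an orbit of size $k$. By Lemma \ref{arith}(b),(d) and Proposition \ref{edge},
\[
|A|\leq k\,2^{\beta(k)-k}\,|B_f|\,2^{o(g-\gamma)},\qquad|B_f|\leq2^{1+\lfloor\gamma/2\rfloor}\leq2^{o(\gamma)}.
\]
So $|A|\leq2^{o(g)}$ unless $k=3$ and $|B_f|=2^{o(\gamma)}$. This would force $\gamma=3,4,5$ and $|B|=12,24,24$ respectively, which we now rule out.

The subgroup of order $12$ in $\Aut K_4$ has no edge orbit of size three. The only connected cubic graphs on six or eight vertices whose groups have order divisible by $24$ are $K_{3,3}$ and the cube. An orbit of three edges in $K_{3,3}$ is a star or a perfect matching, and the stabilizer of either has order $12$. In the cube, edge stabilizers have order $4$, whereas $2^{o(5)}=8$.

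Finally, suppose that $G=H$ is 3-connected. For $g\geq18$, Corollary \ref{mckay} gives
\[
|A|<2(g-1)2^{(g-1)/2}\leq2^g/(g+1)\leq2^{o(g)}.
\]
For $g=9,\dots,17$, the values of $M_3(g)$ are
\[
128,\ 288,\ 384,\ 192,\ 768,\ 768,\ 1792,\ 4608,\ 4096.
\]
Each is at most $2^{o(g)}$, except that for $g=10$ we use $288\leq6\cdot8^{o(3)}$. This proves (iv), and finishes the proof of the Main Theorem. \qed

\end{document}
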